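\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stable flux tubes with arbitrary dynamics in electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Null solutions of Maxwell's equations are known to contain closed field lines of any link type for all time. We prove that they realise every system of knotted and linked flux tubes, together with all the field lines inside the tubes. In particular, every area-preserving diffeomorphism of the disc is exactly the return map of a stable tube of any knot type. We also prove that every divergence-free field on $S^3$ close to the Hopf field is, up to a diffeomorphism and a positive factor, the magnetic field of a null solution. Hence there is a null field of finite energy in which almost every magnetic line is dense in space, for all time.
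\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An electromagnetic field $\mathbf{F}=\mathbf{E}+\rmi\mathbf{B}$ is \textit{null} if $\mathbf{E}$ and $\mathbf{B}$ are everywhere orthogonal and of equal length. The lines of a null field are carried along by the flow of its energy, so whatever knots they form are stable \cite{kedia2}. The price is that nullness makes Maxwell's equations nonlinear and overdetermined. The basic question is therefore which configurations of field lines null fields can have.

In Ra\~nada's Hopfion \cite{ranada} the lines are the fibres of a Hopf fibration. Kedia, Bialynicki-Birula, Peralta-Salas and Irvine \cite{kedia} used a construction of Bateman \cite{bateman} to obtain torus knots. Bode \cite{bode} connected this construction with contact geometry and showed that every link type occurs as a set of closed field lines; see also \cite{bode2}. Bode and Peralta-Salas \cite{bp} removed the zeros of these fields. Using KAM theory, they also obtained a set of positive volume of invariant tori of any given knot type. These results prescribe finitely many field lines, or the knot type of some invariant surfaces. In this article we prescribe all field lines in an open set, and in some cases in all of space.

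By a \textit{flux tube} we mean a smoothly embedded solid torus in $\R^3$ with a smooth divergence-free vector field $Z$ on it that is tangent to the boundary and transverse to the discs of some product structure $S^1\times D^2$. Its \textit{flux form} is the closed 2-form $\iota_Z\vol$. Smooth means $C^\infty$ throughout.

\begin{theorem}\label{thm:main}
Let $(T_1,Z_1),\ldots,(T_n,Z_n)$ be disjoint flux tubes and let $I\subset\{1,\ldots,n\}$. There are a smooth, nowhere vanishing null solution $\mathbf{E}+\rmi\mathbf{B}$ of Maxwell's equations in free space, of finite energy, and a smooth family of diffeomorphisms $\Lambda_t$ of $\R^3$ isotopic to the identity, such that at every time $t\in\R$
\begin{equation}
\Lambda_t^*(\iota_{\mathbf{E}}\vol)=\iota_{Z_i}\vol\ \text{ on }T_i\ \ (i\in I),\qquad
\Lambda_t^*(\iota_{\mathbf{B}}\vol)=\iota_{Z_i}\vol\ \text{ on }T_i\ \ (i\notin I).
\end{equation}
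\end{theorem}

Thus $\Lambda_t$ takes every orbit of every $Z_i$ to an electric or a magnetic line, and it preserves all fluxes. The tubes may be knotted, linked and twisted in any way, and the fields $Z_i$ need not be generic or close to integrable. Every orientation- and area-preserving diffeomorphism of the closed disc is the return map of a flux tube around any given knot, so we obtain the following.

\begin{corollary}\label{cor:maps}
Let $L=L_1\cup\cdots\cup L_n$ be a link and let $f_1,\ldots,f_n$ be smooth orientation- and area-preserving diffeomorphisms of the closed disc. There is a null field of finite energy that has, for all time, $n$ flux tubes whose cores form the link type $L$ and whose first return maps are smoothly conjugate to $f_1,\ldots,f_n$. Each tube can be chosen to be electric or magnetic.
\end{corollary}

The identity map gives tubes of any link type that are filled with closed lines, and in particular the main theorem of \cite{bode}. Katok's Bernoulli diffeomorphism \cite{katok79} gives tubes in which almost every line is chaotic. The disc map of \cite{cmpp} gives tubes whose return map simulates a universal Turing machine.

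Our second result concerns all of space. Let $v_1(z_1,z_2)=(-\bar z_2,\bar z_1)$ be the Hopf field on $S^3\subset\C^2$ that underlies the Hopfion.

\begin{theorem}\label{thm:global}
There are $k\in\mathbb{N}$ and $\varepsilon>0$ with the following property. Let $Z$ be a smooth divergence-free field on $S^3$ with $\|Z-v_1\|_{C^k}<\varepsilon$. Then there are a smooth, nowhere vanishing null solution $\mathbf{E}+\rmi\mathbf{B}$ of finite energy, a point $p_0\in S^3$ and a smooth family of diffeomorphisms $\Lambda_t:S^3\setminus\{p_0\}\to\R^3$ with $\Lambda_t^*(\iota_{\mathbf{B}}\vol)=\iota_Z\vol$ for all $t$.
\end{theorem}

Near the Hopfion, then, nullness places no restriction on the topology of the magnetic lines.

\begin{corollary}\label{cor:ergodic}
There is a smooth, nowhere vanishing null field of finite energy whose magnetic field is ergodic on $\R^3$ at every time. In particular, almost every magnetic line is dense in $\R^3$.
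\end{corollary}

Our fields come from Bateman's construction, and we start from the fields of \cite{bode,bp}. The new ingredient is the following. When the holomorphic function in Bateman's construction is varied, the effect on the field lines is governed by its integrals along these lines. The contact planes rotate about each line, and this turns the integral operator into a perturbation of the back-projection in Radon's inversion formula. We invert it uniformly in the thickness of the tube and conclude with the Nash--Moser method.

That curved Radon transforms can be inverted up to compact errors is a familiar idea in integral geometry \cite{gs}. For infinitely thin tubes our problem becomes the control of Newton's equation by a time-dependent potential. Approximation theorems for this problem and its discrete versions are proved in \cite{turaev,bt,kps}. For steady Euler flows, knotted tubes were constructed in \cite{ep} and approximately universal dynamics in \cite{bfp}. We do not use these results.

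Section \ref{sec:background} collects the background. In Section \ref{sec:tubes} we study holomorphic forms on thin tubes around Legendrian links and solve the linearised problem locally. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:disc} discusses their scope.

\section{Mathematical background}\label{sec:background}

\subsection{Flux tubes}\label{sec:flux}

Let $D_R\subset\R^2$ be the closed disc of radius $R$, with coordinates $y=(y_1,y_2)$. The flux form of a tube restricts to an area form on each transverse disc. By Stokes' theorem all these discs have the same area $\pi R^2$. Moser's argument for manifolds with boundary \cite{banyaga}, applied with a parameter, gives a parametrisation by $(s,y)\in(\R/2\pi\Z)\times D_R$ in which each of the area forms is $\rmd y_1\wedge\rmd y_2$. Since the flux form is closed, it equals
\begin{equation}\label{eq:normal}
\rmd(y_1\,\rmd y_2+H(s,y)\,\rmd s)
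\end{equation}
for a smooth function $H$. Replacing $s$ by $-s$ preserves this shape, so we may give the parametrisation either orientation.

The \textit{framing} of a parametrised tube is the linking number of its core $y=0$ with a parallel curve $y=\text{const}$. Two embeddings of a union of solid tori are ambient isotopic if they have the same orientations, isotopic oriented cores and the same framings. This is the uniqueness of tubular neighbourhoods.

\subsection{Bateman's construction}\label{sec:bateman}

We write $\langle\cdot,\cdot\rangle$ for the Hermitian product on $\C^2$, linear in the first entry. Let $\mathcal{A}$ be the space of functions that are holomorphic in the unit ball of $\C^2$ and smooth up to its boundary $S^3$. The functions
\begin{equation}
\alpha=\frac{x^2+y^2+z^2-t^2-1+2\rmi z}{x^2+y^2+z^2-(t-\rmi)^2},\qquad
\beta=\frac{2(x-\rmi y)}{x^2+y^2+z^2-(t-\rmi)^2}
\end{equation}
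define for each $t$ a diffeomorphism $\varphi_t=(\alpha,\beta):\R^3\to S^3\setminus\{(1,0)\}$. If $h$ is holomorphic near the closed ball, then
\begin{equation}\label{eq:F}
\mathbf{F}=h(\alpha,\beta)\,\nabla\alpha\times\nabla\beta
\end{equation}
is a null solution of Maxwell's equations \cite{kedia,bode}. The same holds for $h\in\mathcal{A}$, because $h(r\,\cdot)\to h$ in $C^\infty(S^3)$ as $r\uparrow1$. The Hopfion $h=1$ has finite energy and no zeros. Hence $\mathbf{F}$ has finite energy, and it has no zeros if $h$ has none on $S^3$. Equation \eqref{eq:F} says that
\begin{equation}\label{eq:flux}
\iota_{\mathbf{F}}\vol=\varphi_t^*(h\,\rmd z_1\wedge\rmd z_2).
\end{equation}
Both theorems are therefore statements about the time-independent forms $\Re(\nu h\,\rmd z_1\wedge\rmd z_2)$ on $S^3$, where $\nu=1$ for the electric field and $\nu=-\rmi$ for the magnetic field.

We work with potentials. Put $\lambda=z_1\,\rmd z_2-z_2\,\rmd z_1$. For $a\in\mathcal{A}$ we have
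\begin{equation}\label{eq:potential}
\rmd(a\lambda)=(2a+z_1\partial_{z_1}a+z_2\partial_{z_2}a)\,\rmd z_1\wedge\rmd z_2 .
\end{equation}
Elements of $\mathcal{A}$ will be produced by the operator
\begin{equation}
\mathcal{S}f(p)=\int_{S^3}f(p')\,(1-\langle p,p'\rangle)^{-3/2}\,\rmd p'.
\end{equation}
Its kernel is integrable, since $\langle p,p'\rangle$ is uniformly distributed in the unit disc for $p\in S^3$. So $\mathcal{S}f$ is holomorphic in the ball and continuous on its closure. As $\mathcal{S}$ commutes with $U(2)$, it is bounded on every $C^k(S^3)$, and it maps $C^\infty(S^3)$ into $\mathcal{A}$. Expanding the kernel shows that it multiplies each homogeneous holomorphic polynomial by a positive number.

\subsection{Contact structures and Legendrian links}\label{sec:contact}

The standard contact structure $\xi_0$ on $S^3$ consists of the complex tangent lines. It is the kernel of $\alpha_0=\Im\langle\rmd p,p\rangle$. Curves and vector fields tangent to $\xi_0$ are \textit{Legendrian}. The form $\Re(\nu h\,\rmd z_1\wedge\rmd z_2)$ vanishes on complex lines. Where it is non-zero on $S^3$, its kernel is therefore Legendrian, as observed in \cite{bode}.

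The form $\lambda$ maps each plane of $\xi_0$ isometrically onto $\C$. The \textit{rotation number} of a Legendrian knot $\gamma$ is the winding number of $\lambda(\gamma')$. Its \textit{Thurston--Bennequin number} $\mathrm{tb}$ is the framing given by the normal vector $\rmi\gamma$. The sum of these two numbers is odd. Every oriented link type has a Legendrian representative, and a stabilisation of a component lowers its $\mathrm{tb}$ by one while changing its rotation number by $+1$ or $-1$, as we choose \cite{etnyre}. A Legendrian link can be made real analytic by a Legendrian isotopy (\cite{rudolph}; see \cite[Section 4.1]{bp}). Together these facts give the following.

\begin{lemma}\label{lem:leg}
Every oriented link type has a real analytic Legendrian representative in $S^3\setminus\{(1,0)\}$ whose rotation numbers are zero and whose Thurston--Bennequin numbers are any given sufficiently negative odd integers.
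\end{lemma}

As in \cite{bode}, we also need an extension theorem.

\begin{theorem}[Burns--Stout \cite{burns}]\label{thm:burns}
Every real analytic complex-valued function on a real analytic Legendrian link in $S^3$ extends to a holomorphic function on a neighbourhood of the closed unit ball.
\end{theorem}

\subsection{Tame estimates}\label{sec:tame}

We write $\|\cdot\|_k$ for the $C^k$-norm. Our constructions depend on a smooth vector field $X$ that ranges over a bounded subset of $C^{d_0}$. Here $d_0$ is a universal integer, which we may increase finitely many times. A function $b$ depending on $X$ is \textit{tame} if $\|b\|_k\le C_k(1+\|X\|_{k+d_0})$ for all $k$. A linear operator $A$ depending on $X$ is \textit{tame of order $l$} if
\[
\|Af\|_k\le C_k\big(\|f\|_{k+l}+\|X\|_{k+d_0}\|f\|_l\big)\quad\text{for all }k.
\]
We use the standard consequences of the interpolation inequalities \cite[Part II]{hamilton}. Derivatives, products and smooth functions of tame functions are tame, and so is the flow of $X$ for bounded times. Multiplication by a tame function and composition with a tame diffeomorphism are tame of order zero, and so is Seeley's extension operator \cite{seeley}. Compositions of tame operators are tame.

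We call an operator $K$ \textit{residual} if for every $\varepsilon\in(0,1)$ it splits as $K=K'+K''$ with
\begin{equation}\label{eq:residual}
\begin{aligned}
\|K'f\|_k&\le\varepsilon\, C_k\big(\|f\|_k+\|X\|_{k+d_0}\|f\|_0\big),\\
\|K''f\|_k&\le C_{k,\varepsilon}\big(1+\|X\|_{k+d_0}\big)\|f\|_0
\end{aligned}
\end{equation}
for all $k$. This class is closed under sums and under composition, on either side, with tame operators of order zero.

\begin{lemma}\label{lem:residual}
Let $K$ be a residual operator on the functions on a compact manifold. Then $K$ extends to $C^0$ and maps its unit ball into a compact set that is independent of $X$. If $\id+K$ has an inverse on $C^0$ that is bounded uniformly in $X$, then this inverse preserves smoothness and is tame of order zero.
\end{lemma}

\noindent\textit{Proof}: The first claim follows from \eqref{eq:residual} and the Arzel\`a--Ascoli theorem. Let $g+Kg=f$ with $f$ smooth and $g$ continuous. For fixed $X$ and $k$ and small $\varepsilon$, the operator $\id+K'$ is invertible on both $C^0$ and $C^k$. So $g=(\id+K')^{-1}(f-K''g)$ lies in $C^k$. Now take $\varepsilon C_k\le1/2$ in \eqref{eq:residual} and use $\|g\|_0\le C\|f\|_0$ to get the tame estimate. \qed

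\medskip
The next lemma is the Nash--Moser theorem in the form given by Saint Raymond \cite{sr} for Sobolev norms. We recall the proof, since we use $C^k$-norms and need to know what the threshold depends on. Let $x$ range over the smooth sections of a vector bundle on a closed manifold. There are smoothing operators $S_\tau$, $\tau\ge1$, such that for $k\le l$
\[
\|S_\tau x\|_l\le C_{l}\tau^{l-k}\|x\|_k,\qquad \|x-S_\tau x\|_k\le C_{l}\tau^{k-l}\|x\|_l.
\]

\begin{lemma}\label{lem:nm}
Let $\mathcal{P}$ map $U=\{\|x\|_{3d}<r\}$ to the smooth 1-forms on a compact manifold. Suppose that there are linear maps $\mathcal{P}'(x)$ and $\mathcal{R}(x)$ with $\mathcal{P}'(x)\mathcal{R}(x)=\id$ such that, for all $k$ and all $x\in U$,
\begin{enumerate}[(a)]
\item $\|\mathcal{P}(x)\|_k\le C_k(1+\|x\|_{k+d})$ and $\|\mathcal{P}'(x)\dot x\|_d\le C_0\|\dot x\|_{2d}$;
\item $\|\mathcal{P}(x+\dot x)-\mathcal{P}(x)-\mathcal{P}'(x)\dot x\|_d\le C_0\|\dot x\|_{2d}^2$ whenever $x+\dot x\in U$;
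\item $\|\mathcal{R}(x)e\|_k\le C_k(\|e\|_{k+d}+\|x\|_{k+d}\|e\|_d)$.
\end{enumerate}
Then $\mathcal{P}$ has a zero in $U$, provided that $\|\mathcal{P}(0)\|_d$ is below a positive threshold that depends only on $d$, $r$ and finitely many of the constants above.
\end{lemma}

\noindent\textit{Proof}: Put $\tau_{j+1}=\tau_j^{3/2}$, $x_0=0$, $w_j=\mathcal{R}(x_j)\mathcal{P}(x_j)$ and $x_{j+1}=x_j-S_{\tau_j}w_j$. Let $e_j=\|\mathcal{P}(x_j)\|_d$. As long as the iterates lie in $U$, we have $\|w_j\|_0\le Ce_j$ and $\|w_j\|_k\le C_k(1+\|x_j\|_{k+2d})$. Hence $1+\|x_j\|_{k+2d}$ grows at step $j$ by a factor of at most $C_k\tau_j^{2d}$. Since $\tau_0\cdots\tau_{j-1}\le\tau_j^2$, this gives $\|w_j\|_k\le C_k^{j+1}\tau_j^{4d}$. By (a) and (b), for $k\ge 2d$,
\begin{equation}\label{eq:nm}
e_{j+1}\le C_k^{j+1}\tau_j^{6d-k}+C\tau_j^{4d}e_j^2,\qquad \|x_{j+1}-x_j\|_k\le C_k\tau_j^ke_j.
\end{equation}
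Use the first inequality with $k=18d+4$ and the second with $k=3d$. If $\tau_0$ is large and $e_0\le\tau_0^{-8d-2}$, induction shows that $x_j\in U$ and $e_j\le\tau_j^{-8d-2}$ for all $j$, and that $\sum\|x_{j+1}-x_j\|_{3d}<r$. If $e_j=O(\tau_j^{-q})$ with $q\ge8d+2$, then \eqref{eq:nm} with large $k$ gives $e_j=O(\tau_j^{-q-2/3})$. So $e_j=O(\tau_j^{-q})$ for every $q$, and $x_j$ converges in every $C^k$ to a zero of $\mathcal{P}$. \qed

\section{Legendrian flux tubes}\label{sec:tubes}

\subsection{Singular integrals}

All our kernel estimates rest on one elementary lemma. Powers of complex numbers are principal values.

\begin{lemma}\label{lem:int}
Let $m(\tau,x)$ and $w(\tau,x)$ be smooth complex functions on a product of two Euclidean balls, with $m=0$ for $\tau$ near the boundary. Suppose that for some $c_0>0$
\[
\Re w\ge0,\qquad |w|+|\nabla_\tau w|\ge c_0,\qquad\|w\|_2\le1/c_0.
\]
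Then $J(m,w)(x)=\int m\,(w+\varepsilon)^{-3/2}\,\rmd\tau$ converges in $C^\infty$ as $\varepsilon\downarrow0$, and uniformly in $\varepsilon>0$
\[
\|J(m,w)\|_k\le C_k\big(\|m\|_{k+1}+\|w\|_{k+2}\|m\|_0\big).
\]
If $\tilde w$ satisfies the same hypotheses and $\|w-\tilde w\|_1$ is small in terms of $c_0$, then with $\tilde m=m(w-\tilde w)$
\[
\|J(m,w)-J(m,\tilde w)\|_k\le C_k\big(\|\tilde m\|_{k+2}+(\|w\|_{k+3}+\|\tilde w\|_{k+3})\|\tilde m\|_0\big).
\]
The constants depend only on $k$, $c_0$ and the balls.
\end{lemma}

\noindent\textit{Proof}: Write $w_\varepsilon=w+\varepsilon$ and $(b_0,b)=(\bar w_\varepsilon,\nabla_\tau\bar w)/(|w_\varepsilon|^2+|\nabla_\tau w|^2)$. Since $|w_\varepsilon|\ge|w|$, these are smooth functions of the 1-jet of $w$, with bounds independent of $\varepsilon$. From $b_0w_\varepsilon+b\cdot\nabla_\tau w=1$ and an integration by parts we get, for $l>1$,
\begin{equation}\label{eq:parts}
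\int m\,w_\varepsilon^{-l}\,\rmd\tau=\int\Big(b_0m+\frac{\operatorname{div}_\tau(bm)}{l-1}\Big)w_\varepsilon^{1-l}\,\rmd\tau.
\end{equation}
A derivative in $x$ either falls on the amplitude or raises $l$ by one, and \eqref{eq:parts} undoes the latter. So a $k$-th derivative of $J$ has the form $\int m_kw_\varepsilon^{-1/2}\,\rmd\tau$. Here $m_k$ is a sum, with bounded coefficients, of products of one derivative of $m$ and of derivatives of the 1-jet of $w$, of total order at most $k+1$. By interpolation, $|m_k|\le C_k(\|m\|_{k+1}+\|w\|_{k+2}\|m\|_0)$.

Wherever $|w|$ is small, the $\tau$-gradient of $\Re w$ or of $\Im w$ is bounded below. Hence $\int|w|^{-1/2}\,\rmd\tau\le C$. This proves the first estimate and, by dominated convergence, the existence of the limit. For the second estimate, differentiate along the segment from $w$ to $\tilde w$, on which the hypotheses hold with $c_0/2$, and apply \eqref{eq:parts} once more. \qed

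\medskip
From now on singular integrals are understood as such limits. The bounds that are uniform in $\varepsilon$ justify changing the order of integration. We will also use that
\begin{equation}\label{eq:rho}
\int_\R(A\rho^2+w)^{-3/2}\,\rmd\rho=2A^{-1/2}w^{-1}\qquad(A>0,\ \Re w>0).
\end{equation}

\subsection{Thin tubes}\label{sec:thin}

Let $\Sigma$ be a disjoint union of circles $\R/2\pi N_i\Z$, with integers $N_i\ge2$. Let $\gamma:\Sigma\to S^3$ be a Legendrian embedding whose speed $c$ is constant on each circle, and fix $\nu\in\{1,-\rmi\}$ on each circle. With $\theta(s)=(\cos s,\sin s)$, define on $\Sigma\times\R^2$
\begin{equation}\label{eq:Psi}
\mathbf{n}(s,y)=\rmi\,(\theta\cdot y)\,\gamma+\frac{\rmi\,(\theta'\cdot y)}{2c^2}\,\gamma',\qquad
\Psi_\delta=\frac{\gamma+\delta\mathbf{n}}{|\gamma+\delta\mathbf{n}|}.
\end{equation}
On any given compact set $\Psi_\delta=\gamma+\delta\mathbf{n}+O(\delta^2)$, and $\Psi_\delta$ is an embedding for small $\delta>0$. The frame $(\gamma',\rmi\gamma',\rmi\gamma)$ of $S^3$ is positive. So $\Psi_\delta$ reverses orientation, and $\partial_{y_1}\mathbf{n}$ makes $N_i$ positive turns relative to $\rmi\gamma$. The framing of the $i$-th tube is thus $\mathrm{tb}_i+N_i$. From $\langle\mathbf{n},\gamma\rangle=\rmi\,\theta\cdot y$ and $\langle\mathbf{n},\gamma'\rangle=\rmi\,\theta'\cdot y/2$ we find
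\begin{equation}\label{eq:contactlimit}
\delta^{-1}\Psi_\delta^*\alpha_0\to\rmd(\theta\cdot y)-(\theta'\cdot y)\,\rmd s=\theta\cdot\rmd y\qquad(\delta\to0).
\end{equation}

To a \textit{source} $\mu\in C_c^\infty(\Sigma\times\R^2,\C)$ and a small $\delta>0$ we associate
\begin{equation}\label{eq:amu}
a_\mu(p)=\delta\int\frac{c\,\mu(s,y)}{2\sqrt2\,\nu\,\lambda(\gamma'(s))}\,\big(1-\langle p,\Psi_\delta(s,y)\rangle\big)^{-3/2}\,\rmd s\,\rmd y.
\end{equation}
This function is in the image of $\mathcal{S}$, hence in $\mathcal{A}$. We define real 1-forms on $\Sigma\times D_9$ by
\begin{equation}
\begin{aligned}
\mathcal{T}_\delta\mu&=\Re\big(\nu\,\Psi_\delta^*(a_\mu\lambda)\big)\qquad(\delta>0),\\
\mathcal{T}_0\mu\,(s,y')&=\Big(\lim_{\varepsilon\downarrow0}\Re\int\frac{\mu(s,y)\,\rmd y}{\varepsilon-\rmi\,\theta(s)\cdot(y'-y)}\Big)\,\rmd s.
\end{aligned}
\end{equation}
The operator $\mathcal{T}_0$ does not depend on $\gamma$ or $\nu$, and it acts on each slice $s=\text{const}$ separately. In the rest of this section constants may depend on $\gamma$ unless we say otherwise, but \textit{they never depend on $\delta$}.

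\begin{lemma}\label{lem:T}
For sources supported in a fixed compact set and all small $\delta\ge0$ we have $\|\mathcal{T}_\delta\mu\|_k\le C_k\|\mu\|_{k+1}$. Moreover $\mathcal{T}_\delta\mu\to\mathcal{T}_0\mu$ in $C^\infty$ as $\delta\to0$.
\end{lemma}

\noindent\textit{Proof}: Evaluate \eqref{eq:amu} at $\Psi_\delta(s',y')$. The circles that do not contain $s'$ contribute $O(\delta\|\mu\|_0)$ in every $C^k$. On the circle containing $s'$ put $s=s'-\sigma$ and $\sigma=\sqrt\delta\rho$, with $|\sigma|\le\pi N_i$. Since $\gamma$ is a Legendrian embedding, $1-\langle\gamma(s'),\gamma(s)\rangle=\sigma^2A$ with $A$ smooth, $\Re A>0$ and $A|_{\sigma=0}=c^2/2$. Therefore
\[
\delta^{-1}\big(1-\langle\Psi_\delta(s',y'),\Psi_\delta(s,y)\rangle\big)=\rho^2A-\rmi\,\theta(s')\cdot(y'-y)+O(|\sigma|+\delta),
\]
also after differentiation in $(s',y',y)$. Let $w$ be this function divided by $1+\rho^2$. It satisfies the hypotheses of Lemma \ref{lem:int} with $\tau=y$ and $x=(s',y')$, uniformly in $\rho$ and small $\delta$. Indeed, $|w|$ is bounded below for large $|\rho|$, and $|\nabla_yw|$ is bounded below for the remaining $\rho$.

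The powers of $\delta$ in \eqref{eq:amu} cancel, and the contribution of this circle is $\int(1+\rho^2)^{-3/2}J(m,w)\,\rmd\rho$, where $m$ is the fraction in \eqref{eq:amu}. Lemma \ref{lem:int} gives the bound and allows us to let $\delta\to0$ under the integral. By \eqref{eq:rho} and $\Psi_\delta^*\lambda\to\lambda(\gamma')\,\rmd s$, the limit of $\mathcal{T}_\delta\mu$ is $\mathcal{T}_0\mu$. \qed

\medskip
The next lemma provides the field that we are going to perturb. The construction of $h_*$ is the one in \cite{bode,bp}.

\begin{lemma}\label{lem:base}
Suppose that $\gamma$ is real analytic and that its rotation numbers are zero. There are a function $h_*\in\mathcal{A}$ without zeros, a source $\mu_*$, and 1-forms $\eta_\delta$ on $\Sigma\times D_9$ that converge in $C^\infty$ to $\eta_0=y_1\,\rmd y_2$, such that for small $\delta>0$
\[
\rmd\eta_\delta=\delta^{-2}\Re\big(\nu\,\Psi_\delta^*(h_*\,\rmd z_1\wedge\rmd z_2)\big)+\rmd\mathcal{T}_\delta\mu_*.
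\]
\end{lemma}

\noindent\textit{Proof}: The function $-2c^2/(\nu\lambda(\gamma'))$ has a real analytic logarithm on the link. Extend it by Theorem \ref{thm:burns} and let $h_*$ be the exponential of the extension. On $\rmd z_1\wedge\rmd z_2$ the pairs $(\rmi\gamma,\rmi\gamma')$, $(\gamma',\rmi\gamma)$ and $(\gamma',\rmi\gamma')$ take the values $-\lambda(\gamma')$, $-\rmi\lambda(\gamma')$ and $0$. So $\Re(\nu\Psi_1^*(h_*\rmd z_1\wedge\rmd z_2))$ equals $\rmd y_1\wedge\rmd y_2$ along $y=0$.

Since $\Psi_\delta(s,y)=\Psi_1(s,\delta y)$, the first term in the statement converges to a closed form $\rmd y_1\wedge\rmd y_2+\rmd G\wedge\rmd s$. By \eqref{eq:contactlimit} this form vanishes on $\ker(\theta\cdot\rmd y)$. Hence $\theta'\cdot\nabla_yG=0$, and $G$ is a function of $s$ and $\theta\cdot y$ only.

For real $\mu$, the coefficient of $\mathcal{T}_0\mu$ at $(s,y')$ is $\pi$ times the integral of $\mu(s,\cdot)$ over the line $\theta\cdot y=\theta\cdot y'$. Take $\mu_*=-\pi^{-1}G\,\chi_1(\theta\cdot y)\chi_2(\theta'\cdot y)$, where $\chi_1,\chi_2\in C_c^\infty(\R)$, $\chi_1=1$ on $[-9,9]$ and $\int\chi_2=1$. Then $\mathcal{T}_0\mu_*=-G\,\rmd s$. By Lemma \ref{lem:T} the right-hand side in the statement converges to $\rmd\eta_0$. The radial homotopy operator in $y$, applied to the difference, gives $\eta_\delta-\eta_0$. \qed

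\subsection{Integrals along field lines}

To first order, a 1-form changes a flux form with kernel $X$ only by a diffeomorphism if its value on $X$ is a derivative $Xu$. We therefore want to write a given function as $Xu+(\mathcal{T}_\delta\mu)(X)$. The following proposition does this in a box, up to a residual error.

Let $Q=[-5,5]\times D_9$, regarded as a subset of one component of $\Sigma\times\R^2$. Fix a smooth function $\kappa$ that is supported in $(-4,4)\times D_7$ and equals $1$ on $[-3,3]\times D_6$.

\begin{proposition}\label{prop:local}
There are $\varepsilon_0>0$, independent of $\gamma$, and $\delta_0>0$ with the following property. Let $0\le\delta\le\delta_0$, and let $X$ be a smooth field on $Q$ with $\rmd s(X)=1$ and $\|X-\partial_s\|_{d_0}\le\varepsilon_0$. If $\delta>0$, assume that $(\Psi_\delta)_*X$ is Legendrian. Then for every real smooth $f$ supported in $[-2,2]\times D_3$ there are a source $\mu$ supported in $[-\frac52,\frac52]\times D_5$, and real smooth functions $u$ and $Kf$ supported in the interior of $Q$, all linear in $f$, with
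\begin{equation}\label{eq:local}
Xu+\kappa\,(\mathcal{T}_\delta\mu)(X)=f+Kf.
\end{equation}
They have the following properties.
\begin{enumerate}[(i)]
\item The map $f\mapsto(u,\mu)$ is tame. The map $f\mapsto\mu$ is a tame operator of order zero followed by a first order differential operator with tame coefficients.
\item $K$ is residual.
\item Given $\varepsilon>0$, we can decrease $\varepsilon_0$, independently of $\gamma$, and then $\delta_0$, so that $|Kf|\le\varepsilon\|f\|_0$ on $[-5,5]\times D_2$.
\item For $\delta=0$, the operators do not depend on $\gamma$.
\end{enumerate}
\end{proposition}

\noindent\textit{Proof}: \textit{Step 1: the construction.} Let $\Gamma:[-5,5]\times D_8\to Q$ be the flow of $X$ starting from the slice $s=0$. It is tame and close to the inclusion. Put
\[
p=\Psi_\delta\circ\Gamma=\gamma+\delta P,\qquad \Theta=\Im\langle\nabla_yP,p\rangle\in\R^2,\qquad A_0=\tfrac12|\partial_sp|^2,
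\]
with $P=\mathbf{n}\circ\Gamma$ if $\delta=0$. These functions are tame. Let $Y=(\theta\cdot y)\circ\Gamma$. Then $\Theta=\nabla_yY+O(\delta)$, and $\nabla_yY$ is $C^1$-close to $\theta(s)$. So $\Theta=|\Theta|\,\theta(\vartheta)$ for an angle $\vartheta(s,y)$ with $|\vartheta-s|<1/2$ and $\partial_s\vartheta>0$. Choose $\chi_0\in C_c^\infty(-2,2)$ with $\sum_{j\in\Z}\chi_0(\cdot+j\pi)=1/(4\pi^2)$, and define
\begin{equation}\label{eq:source}
\begin{gathered}
g(y)=\int f(\Gamma(s,y))\,\rmd s,\qquad m_0=-\rmi\,\chi_0(\vartheta)\,\partial_s\vartheta\,A_0^{1/2}\,\Theta,\\
\mu\circ\Gamma=\frac{2\sqrt2\,\lambda(\gamma')}{c\,\lambda(\partial_sp)}\,\frac{m_0\cdot\nabla g}{\det D\Gamma}.
\end{gathered}
\end{equation}
The function $g$ is supported in the interior of $D_4$, and $\mu$ has the stated support. Put
\[
K^\flat g(y')=\int\big(\kappa\,(\mathcal{T}_\delta\mu)(X)\big)(\Gamma(s,y'))\,\rmd s-g(y').
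\]
Define $Kf$ by $Kf\circ\Gamma=\kappa_1(s)K^\flat g(y)$, where $\kappa_1\in C_c^\infty(-2,2)$ has integral one. Then $f+Kf-\kappa(\mathcal{T}_\delta\mu)(X)$ has integral zero along each orbit of $X$. Its primitive $u$ along the orbits is supported in the interior of $Q$ and satisfies \eqref{eq:local}. Properties (i) and (iv) follow from these formulas and Lemma \ref{lem:T}. It remains to study $K^\flat$.

\smallskip
\textit{Step 2: the kernel.} For $\delta>0$ the Legendrian condition says $\langle\partial_sp,p\rangle=0$. Taylor's formula then gives
\[
1-\langle p(s+\sigma,y+\zeta),p(s,y)\rangle=\sigma^2A+\delta\,\zeta\cdot B,
\]
where
\begin{align*}
A(s,\sigma,y)&=-\int_0^1(1-\tau)\,\langle\partial_s^2p(s+\tau\sigma,y),p(s,y)\rangle\,\rmd\tau,\\
B(s,\sigma,y,\zeta)&=-\int_0^1\langle\nabla_yP(s+\sigma,y+\tau\zeta),p(s,y)\rangle\,\rmd\tau.
\end{align*}
Both are tame. At $\sigma=0$, $\zeta=0$ they equal $A_0$ and $-\rmi\Theta$. For $\delta\ge0$ we put $\sigma=\sqrt\delta\rho$ and
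\[
W=\rho^2A+\zeta\cdot B,\qquad
m=m_0(s,y)\,\frac{\big((\kappa\circ\Gamma)\,\lambda(\partial_sp)\big)(s+\sigma,y+\zeta)}{\lambda(\partial_sp)(s,y)},
\]
with $m=0$ for $|s+\sigma|\ge4$. Inserting \eqref{eq:source} into the definition of $\mathcal{T}_\delta$ gives
\begin{equation}\label{eq:M}
\begin{gathered}
(g+K^\flat g)(y')=\int M(y,y'-y)\cdot\nabla g(y)\,\rmd y,\\
M(y,\zeta)=\Re\iint m\,W^{-3/2}\,\rmd s\,\rmd\rho.
\end{gathered}
\end{equation}
For $\delta=0$ this uses \eqref{eq:rho}. In that case $W=c^2\rho^2/2-\rmi\Delta$, where $\Delta=Y(s,y+\zeta)-Y(s,y)$.

\smallskip
\textit{Step 3: non-degeneracy.} Clearly $\Re W\ge0$. We claim that for $y\in D_4$ and $y+\zeta\in D_8$
\begin{equation}\label{eq:nondeg}
|W|+|\partial_sW|\ge c_0(\rho^2+|\zeta|).
\end{equation}
The pair $(\nabla_yY,\partial_s\nabla_yY)$ is close to the orthonormal pair $(\theta,\theta')$. So $|\Delta|+|\partial_s\Delta|\ge|\zeta|/2$ once $\varepsilon_0$ is below a universal bound. This is where the rotation of the contact planes is used. Next, $\Re A\ge c_1>0$, since $2\sigma^2\Re A=|p(s+\sigma,y)-p(s,y)|^2$ and $p$ is $C^1$-close to the embedding $\gamma$. Finally, $\zeta\cdot B+\rmi\Delta$ and its $s$-derivative are $O((|\sigma|+\delta)|\zeta|)$, hence $O(\sqrt\delta(\rho^2+|\zeta|))$. Up to errors of this last size we therefore have
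\[
|W|\ge\Re W\ge c_1\rho^2\qquad\text{and}\qquad|W|+|\partial_sW|\ge|\zeta|/2-C\rho^2.
\]
A positive combination of these inequalities gives \eqref{eq:nondeg} for small $\delta$.

\smallskip
\textit{Step 4: the leading term.} Let $M_0$ be defined like $M$, with $m_0$ and $W_0=\rho^2A_0-\rmi\,\Theta\cdot\zeta$ in place of $m$ and $W$. The function $W_0$ also satisfies \eqref{eq:nondeg}. We integrate in $\rho$ by \eqref{eq:rho} and change variables from $s$ to $\vartheta$. This gives
\begin{align*}
M_0(y,\zeta)&=2\,\mathrm{p.v.}\!\int\chi_0(\vartheta)\frac{\theta(\vartheta)}{\theta(\vartheta)\cdot\zeta}\,\rmd\vartheta
=\frac1{2\pi^2}\,\mathrm{p.v.}\!\int_{\R/\pi\Z}\frac{\theta(\vartheta)}{\theta(\vartheta)\cdot\zeta}\,\rmd\vartheta=\frac{\zeta}{2\pi|\zeta|^2}.
\end{align*}
This is the gradient of the fundamental solution of the planar Laplacian, so $M_0$ contributes exactly $g$ to \eqref{eq:M}. Thus $K^\flat g(y')=\int R(y,y'-y)\cdot\nabla g(y)\,\rmd y$ with $R=M-M_0$.

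\smallskip
\textit{Step 5: the remainder.} Fix $\rho$ and $0<r\le12$, and write $\zeta=re$ with $1/2\le|e|\le2$. As functions of $(s,y,e)$,
\[
w=W/(\rho^2+r)\qquad\text{and}\qquad w_0=W_0/(\rho^2+r)
\]
are tame, uniformly in $\rho$ and $r$. By \eqref{eq:nondeg}, Lemma \ref{lem:int} applies to them with $\tau=s$ and with $x=(y,e)$ in balls of a fixed size. For small $|\sigma|+r$, the differences $w-w_0$ and $m-m_0$ are $|\sigma|+r$ times tame functions. In that range we compare the two integrals over $s$ by Lemma \ref{lem:int}, and otherwise we bound them separately. The $C^k$-norm of $R(y,re)$ in $(y,e)$ is therefore at most $C_k(1+\|X\|_{k+d_0})$ times
\[
\int_\R\frac{\sqrt\delta|\rho|+r}{(\rho^2+r)^{3/2}}\,\rmd\rho\le Cr^{-1/2}.
\]
So we may integrate by parts. We obtain $K^\flat g(y')=\int\mathsf{k}(y'-\zeta,\zeta)\,g(y'-\zeta)\,\rmd\zeta$ with $\mathsf{k}=(\operatorname{div}_\zeta-\operatorname{div}_y)R$ and
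\begin{equation}\label{eq:kernel}
|\nabla_y^j\nabla_\zeta^l\mathsf{k}(y,\zeta)|\le C_{j+l}\big(1+\|X\|_{j+l+d_0}\big)|\zeta|^{-3/2-l}.
\end{equation}
Split $\mathsf{k}$ by a smooth cut-off in $\zeta$ at the scale $\varepsilon^2$. In the inner part, derivatives in $y'$ fall only on $g$ and on the first argument of $\mathsf{k}$, and $\int_{|\zeta|\le\varepsilon^2}|\zeta|^{-3/2}\,\rmd\zeta=4\pi\varepsilon$. This gives the first estimate in \eqref{eq:residual}. The outer part has a smooth tame kernel, which gives the second. So $K^\flat$ is residual, and (ii) follows.

\smallskip
\textit{Step 6: smallness.} Write $K^\flat_{\delta,X}$ and $\mathsf{k}_{\delta,X}$ to show the dependence on the data. Suppose that $|\zeta|$ is bounded below. Then large $|\rho|$ contribute uniformly little to $M$ and its first derivatives. For bounded $\rho$, the functions $m$ and $W$ differ from their values for $\delta=0$ and the same $X$ by $O(\sqrt\delta)$ in $C^4$. By Lemma \ref{lem:int}, $\mathsf{k}_{\delta,X}\to\mathsf{k}_{0,X}$ uniformly away from $\zeta=0$. Together with \eqref{eq:kernel} this shows that $K^\flat_{\delta,X}\to K^\flat_{0,X}$ in the operator norm of $C^0$, uniformly in $X$.

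In the same way $K^\flat_{0,X}\to K^\flat_{0,\partial_s}$ as $X\to\partial_s$ in $C^{d_0}$, and by (iv) this convergence does not involve $\gamma$. For $\delta=0$ and $X=\partial_s$ we have $W=W_0$, and $m=m_0$ when $y+\zeta\in D_6$. Hence $K^\flat_{0,\partial_s}g=0$ on $D_6$, which proves (iii). \qed

\section{The proofs of the theorems}\label{sec:proof}

\subsection{Flux tubes}

We first combine the local solutions along the link.

\begin{lemma}\label{lem:tube}
There are $\varepsilon_0>0$, independent of $\Sigma$ and $\gamma$, and $\delta_0>0$ with the following property. Let $0\le\delta\le\delta_0$, and let $X$ be a field on $\Sigma\times D_9$ with $\rmd s(X)=1$ and $\|X-\partial_s\|_{d_0}\le\varepsilon_0$. If $\delta>0$, assume that $(\Psi_\delta)_*X$ is Legendrian. Then the equation
\begin{equation}\label{eq:cohom}
Xu+(\mathcal{T}_\delta\mu)(X)=f\qquad\text{on }\Sigma\times D_2
\end{equation}
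has a tame solution operator $f\mapsto(u,\mu)$ with $\mu$ supported in $\Sigma\times D_5$. Its constants are independent of $\delta$. For $\delta=0$ they can be taken independent of $\Sigma$ and $\gamma$.
\end{lemma}

\noindent\textit{Proof}: Since $\theta(s+\pi)=-\theta(s)$, Proposition \ref{prop:local} applies to the box centred at any point $s_j\in\pi\Z$ of any circle, after replacing $y$ by $\pm y$. Extend $f$ in the variable $y$ to a function $\tilde f$ supported in $\Sigma\times D_3$, using Seeley's operator. Then $\tilde f$ is the sum of the functions $f_j=4\pi^2\chi_0(s-s_j)\tilde f$. Let $u_j$, $\mu_j$ and $K_jf_j$ be given by the proposition, with cut-offs $\kappa_j$. The sums $u=\sum u_j$ and $\mu=\sum\mu_j$ solve \eqref{eq:cohom} with right-hand side $f+\mathcal{K}f$, where
\[
\mathcal{K}f=\sum_jK_jf_j+\sum_j(1-\kappa_j)(\mathcal{T}_\delta\mu_j)(X)\qquad\text{on }\Sigma\times D_2.
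\]
The first sum is residual. Each point lies in at most four boxes, so by (iii) we can make the norm of this sum on $C^0$ at most $1/4$, with a universal $\varepsilon_0$.

On $\Sigma\times D_2$ the function $1-\kappa_j$ vanishes for $|s-s_j|\le3$, while $\mu_j$ is supported in $|s-s_j|\le5/2$. So the second sum is zero for $\delta=0$. For $\delta>0$ it involves the kernel in \eqref{eq:amu} only where that kernel is smooth, uniformly in $\delta$. By (i) and an integration by parts, its $C^k$-norm is at most $C_k\delta(1+\|X\|_{k+d_0})\|f\|_0$.

Thus $\mathcal{K}$ is residual, and for small $\delta_0$ its norm on $C^0$ is at most $1/2$. By Lemma \ref{lem:residual}, applying the construction to $(\id+\mathcal{K})^{-1}f$ gives a tame solution. For $\delta=0$ the estimates for $\mathcal{K}$, $u$ and $\mu$ at a given point involve at most four boxes. By (iv) their constants are universal. \qed

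\medskip
Given a smooth function $H$ on $\Sigma\times D_1$, we now set up the nonlinear problem. Regard $D_9$ as a subset of $\mathbb{T}^2=(\R/20\Z)^2$, and fix a cut-off $\chi(y)$ supported in $D_6$ and equal to $1$ on $D_5$. The unknown is a smooth map $x=(\mu,v,u):\Sigma\times\mathbb{T}^2\to\C\times\R^2\times\R$. For small $\|v\|_1$ the map $\Phi_v(s,y)=(s,y+v(s,y))$ is a diffeomorphism that takes $\Sigma\times D_1$ into $\Sigma\times D_{3/2}$. With $\eta_\delta$ from Lemma \ref{lem:base}, put $\eta=\eta_\delta+\mathcal{T}_\delta(\chi\mu)$ and
\begin{equation}\label{eq:P}
\mathcal{P}_\delta(x)=\Phi_v^*\eta+\rmd u-(y_1\,\rmd y_2+H\,\rmd s)\qquad\text{on }\Sigma\times D_1.
\end{equation}
The map $\mathcal{P}_0$ is defined without reference to $\gamma$.

Let $X$ span the kernel of $\rmd\eta$, with $\rmd s(X)=1$. For $\delta>0$ we have $\rmd\eta=\Re(\nu\Psi_\delta^*(h\,\rmd z_1\wedge\rmd z_2))$, where
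\begin{equation}\label{eq:h}
h\,\rmd z_1\wedge\rmd z_2=\delta^{-2}h_*\,\rmd z_1\wedge\rmd z_2+\rmd(a_{\mu_*+\chi\mu}\lambda),\qquad h\in\mathcal{A}.
\end{equation}
So $(\Psi_\delta)_*X$ is Legendrian, whether or not $\mathcal{P}_\delta(x)$ vanishes.

\begin{lemma}\label{lem:hyp}
There is a universal $d$ such that $\mathcal{P}_\delta$ satisfies (a)--(c) of Lemma \ref{lem:nm} on every $C^{3d}$-ball on which $\|v\|_1$ is small and $\|X-\partial_s\|_{d_0}\le\varepsilon_0$. The constants are independent of $\delta\in[0,\delta_0]$. For $\delta=0$ they depend only on bounds for $\|x\|_{3d}$ and for the norms of $H$.
\end{lemma}

\noindent\textit{Proof}: Properties (a) and (b) follow from Lemma \ref{lem:T}, the estimates for compositions and Taylor's formula. Let $V$ be the field with $\rmd s(V)=0$ and $V\circ\Phi_v=\dot v$. By Cartan's formula,
\begin{equation}\label{eq:DP}
\mathcal{P}_\delta'(x)\dot x=\Phi_v^*\big(\mathcal{T}_\delta(\chi\dot\mu)+\iota_V\rmd\eta+\rmd(\eta(V))\big)+\rmd\dot u.
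\end{equation}
Given a 1-form $e$ on $\Sigma\times D_1$, extend it and push it forward by $\Phi_v$ to a form $e'$. By Lemma \ref{lem:tube} we can solve $Xu'+(\mathcal{T}_\delta\dot\mu)(X)=e'(X)$ on $\Sigma\times D_2$, and $\chi\dot\mu=\dot\mu$. The form $e'-\rmd u'-\mathcal{T}_\delta\dot\mu$ annihilates $X$. It therefore equals $\iota_V\rmd\eta$ for a unique $V$ with $\rmd s(V)=0$. Cut off $V$ and $u'$ outside $\Sigma\times D_{3/2}$, and put $\dot v=V\circ\Phi_v$ and $\dot u=(u'-\eta(V))\circ\Phi_v$. Then \eqref{eq:DP} equals $e$. Every step is tame and $\|X\|_k\le C_k(1+\|x\|_{k+2})$, so (c) holds. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{thm:main}}: Parametrise the tubes as in Section \ref{sec:flux}, in such a way that the compositions with $\varphi_0$ reverse orientation. Let $\ell_i$ be the framings of the resulting tubes in $S^3$. Constant multiples of null solutions are null solutions, so we may assume that all radii $R_i$ are at most $1$. Extend the functions $H_i$ from \eqref{eq:normal} smoothly to $(\R/2\pi\Z)\times D_1$.

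Now stretch the parameter on the $i$-th tube by a factor $N_i$. We obtain a parametrisation $\psi$ of $\bigcup T_i$ by a subset $\Omega$ of $\Sigma\times D_1$. In it the flux form is \eqref{eq:normal} with
\[
H(s,y)=N_i^{-1}H_i(s/N_i,y).
\]
Every norm of $H$ tends to zero as $\min N_i\to\infty$. We choose first the $N_i$, then $\gamma$, and finally $\delta$.

For $\delta=0$ the constants in Lemmas \ref{lem:T} and \ref{lem:hyp} do not depend on the $N_i$. Neither do those of the smoothing operators, which we take to be convolutions. Since $\mathcal{P}_0(0)=-H\,\rmd s$, Lemma \ref{lem:nm} applies on a small ball of universal radius once all $N_i$ are large. It gives a smooth $x_0$ with $\mathcal{P}_0(x_0)=0$ for which $\|v\|_1$ is small and $\|X-\partial_s\|_{d_0}\le\varepsilon_0/2$.

Fix such $N_i$, with $\ell_i-N_i$ odd and sufficiently negative. By Lemma \ref{lem:leg} there is a real analytic Legendrian link $\gamma$ that avoids $(1,0)$, is isotopic to the oriented core of $\varphi_0\circ\psi$, and has rotation numbers zero and $\mathrm{tb}_i=\ell_i-N_i$. Parametrise it by $\Sigma$ with constant speeds. Put $\nu=1$ for $i\in I$ and $\nu=-\rmi$ for $i\notin I$.

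By Lemmas \ref{lem:T} and \ref{lem:base}, the conditions of Lemma \ref{lem:hyp} hold on a fixed ball around $x_0$ for all small $\delta$, and $\mathcal{P}_\delta(x_0)\to\mathcal{P}_0(x_0)=0$ in $C^\infty$. The threshold of Lemma \ref{lem:nm} for $\mathcal{P}_\delta(x_0+\cdot)$ is independent of $\delta$. So for every small $\delta>0$ there is a zero $x=(\mu,v,u)$ of $\mathcal{P}_\delta$ in this ball. With $h$ as in \eqref{eq:h}, the exterior derivative of \eqref{eq:P} gives
\begin{equation}\label{eq:final}
\Re\big(\nu\,(\Psi_\delta\circ\Phi_v)^*(h\,\rmd z_1\wedge\rmd z_2)\big)=\rmd(y_1\,\rmd y_2+H\,\rmd s).
\end{equation}

We check that $h$ has no zeros on $S^3$ for small $\delta$. The sources $\mu_*+\chi\mu$ are bounded in $C^1$, and the Jacobian of $\Psi_\delta$ is of order $\delta^2$. So $a_{\mu_*+\chi\mu}=\mathcal{S}f$, where $\|f\|_1=O(\delta^{-2})$ and the support of $f$ has volume $O(\delta^2)$. The operator $\mathcal{S}$ commutes with $U(2)$ and its kernel is uniformly integrable. Hence $\|\mathcal{S}f\|_1=o(\delta^{-2})$. By \eqref{eq:potential}, $\delta^2h\to h_*$ uniformly on $S^3$, and $h_*$ has no zeros.

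The embedding $\Psi_\delta\circ\Phi_v$ of $\Omega$ avoids $(1,0)$ and is isotopic to $\Psi_\delta$. It reverses orientation and has framings $\mathrm{tb}_i+N_i=\ell_i$. By Section \ref{sec:flux} there is a diffeomorphism $\Lambda_0$ of $\R^3$, isotopic to the identity, with $\Lambda_0\circ\psi=\varphi_0^{-1}\circ\Psi_\delta\circ\Phi_v$. Put $\Lambda_t=\varphi_t^{-1}\circ\varphi_0\circ\Lambda_0$. Equations \eqref{eq:flux} and \eqref{eq:final} show that the field \eqref{eq:F} has the required properties. \qed

\subsection{Fields close to the Hopf field}

We have $\lambda(v_1)=1$ and $\Re\rmd\lambda=2\iota_{v_1}\vol$ on $S^3$. On the whole sphere the residual error is no longer small, and we remove its cokernel with spherical harmonics.

\begin{lemma}\label{lem:sphere}
For Legendrian fields $X$ on $S^3$ that are sufficiently $C^{d_0}$-close to $v_1$, the equation
\begin{equation}\label{eq:sphere}
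Xu+\Re\big(\mathcal{S}\mu\cdot\lambda(X)\big)=f
\end{equation}
has a tame solution operator $f\mapsto(u,\mu)\in C^\infty(S^3,\R)\times C^\infty(S^3,\C)$.
\end{lemma}

\noindent\textit{Proof}: Every point of $S^3$ is $\gamma(0)$ for an orbit $\gamma$ of $v_1/2$. This is a Legendrian circle with $N=2$ and $c=1/2$. As a map of $\C^2$, $v_1$ is antilinear with square $-\id$. So \eqref{eq:Psi} gives $\partial_s\mathbf{n}=v_1(\mathbf{n})/2$, and $(\Psi_\delta)_*\partial_s=v_1/2$ exactly. For each such circle take $\nu=1$ and fix one $\delta\in(0,\delta_0]$. Finitely many of the sets $\Psi_\delta((-2,2)\times\operatorname{int}D_3)$ cover $S^3$. Let $\chi_j$ be a subordinate partition of unity.

In the $j$-th box apply Proposition \ref{prop:local} to the field $X/\rmd s(X)$ and the function $\chi_jf/\rmd s(X)$. Multiply \eqref{eq:local} by $\rmd s(X)$, write each $a_{\mu_j}$ in terms of $\mathcal{S}$, and sum over $j$. We obtain a tame solution of \eqref{eq:sphere} with right-hand side $f+\mathcal{K}_Xf$. The error consists of the operators $K_j$, composed with multiplications, and of the terms $(1-\kappa_j)\Re(a_{\mu_j}\lambda(X))$. In the latter, $a_{\mu_j}$ is evaluated at a fixed positive distance from the support of its source, so by (i) they have smooth tame kernels. Hence $\mathcal{K}_X$ is residual, and $\id+\mathcal{K}_X$ is Fredholm of index zero on $C^0(S^3)$.

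We claim that the functions $v_1u+\Re a$, with $u$ smooth and $a$ a holomorphic polynomial, are dense in $C^0(S^3)$. Let $\mathcal{H}^{j,l}$ be the space of spherical harmonics of bidegree $(j,l)$. We have $v_1=\mathcal{L}+\bar{\mathcal{L}}$ with $\mathcal{L}=-\bar z_2\partial_{z_1}+\bar z_1\partial_{z_2}$. The operator $\mathcal{L}$ maps $\mathcal{H}^{j+1,l}$ onto $\mathcal{H}^{j,l+1}$, and $\bar{\mathcal{L}}$ maps it into $\mathcal{H}^{j+2,l-1}$, which is zero if $l=0$ \cite{folland}. A real measure that annihilates all our functions annihilates every $\mathcal{H}^{j,0}$ and the image of $\mathcal{L}+\bar{\mathcal{L}}$. By induction on $l$ it annihilates every $\mathcal{H}^{j,l}$, so it is zero. This proves the claim.

Consequently there are finitely many smooth pairs $(u_l,\mu_l)$ for which the functions $v_1u_l+\Re\mathcal{S}\mu_l$ form a basis of a complement of the range of $\id+\mathcal{K}_{v_1}$. Choose continuous functionals $b_l$ on $C^0(S^3)$ that restrict to a basis of the dual of its kernel. Add $\sum b_l(f)(u_l,\mu_l)$ to our approximate solution. The new error, still called $\mathcal{K}_X$, is residual, and now $\id+\mathcal{K}_{v_1}$ is invertible.

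The inverse persists for nearby $X$, with a uniform bound. Otherwise, as the index is zero, there would be $X_j\to v_1$ and $f_j$ with $\|f_j\|_0=1$ and $f_j+\mathcal{K}_{X_j}f_j\to0$. By Lemma \ref{lem:residual} a subsequence of $f_j$ converges to some $f\ne0$. For smooth $g$ the formulas of Step 1 in Proposition \ref{prop:local} show that $\mathcal{K}_{X_j}g\to\mathcal{K}_{v_1}g$ in $C^0$. The operators are uniformly bounded, so $\mathcal{K}_{X_j}f_j\to\mathcal{K}_{v_1}f$. Then $f+\mathcal{K}_{v_1}f=0$, a contradiction. Lemma \ref{lem:residual} now shows that $(\id+\mathcal{K}_X)^{-1}$ is tame, and we apply the construction to $(\id+\mathcal{K}_X)^{-1}f$. \qed

\medskip
\noindent\textit{Proof of Theorem \ref{thm:global}}: Since $H^2(S^3)=0$, Hodge theory gives a smooth form $\eta_Z$ with $\rmd\eta_Z=2\iota_Z\vol$ and $\|\eta_Z-\Re\lambda\|_l\le C_l\|Z-v_1\|_{l+1}$ for all $l$. Let $x=(\mu,v,u)$ consist of a complex function, a tangent vector field and a real function on $S^3$. Put $\Phi_v(p)=(p+v(p))/|p+v(p)|$ and
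\[
\eta=\Re\big((1+\mathcal{S}\mu)\lambda\big),\qquad\mathcal{P}(x)=\Phi_v^*\eta+\rmd u-\eta_Z.
\]
For small $x$ the kernel of $\rmd\eta$ is spanned by a Legendrian field $X$ close to $v_1$, normalised by $\Re\lambda(X)=1$.

The derivative of $\mathcal{P}$ has the form \eqref{eq:DP}, with $\Re(\mathcal{S}\dot\mu\cdot\lambda)$ in place of $\mathcal{T}_\delta(\chi\dot\mu)$. Here $V\circ\Phi_v$ is the variation of $\Phi_v$, which is related to $\dot v$ by a pointwise linear isomorphism. We obtain a tame right inverse as in Lemma \ref{lem:hyp}, using Lemma \ref{lem:sphere} and taking $V$ orthogonal to $X$. So Lemma \ref{lem:nm} applies on a small ball. Its threshold involves only finitely many norms of $\eta_Z$, and $\mathcal{P}(0)=\Re\lambda-\eta_Z$. For suitable $k$ and $\varepsilon$ we therefore get a smooth zero of $\mathcal{P}$ in this ball.

Define $h\in\mathcal{A}$ by $h\,\rmd z_1\wedge\rmd z_2=\frac{\rmi}{2}\,\rmd((1+\mathcal{S}\mu)\lambda)$. It is close to the constant $\rmi$, so it has no zeros, and $\Phi_v^*\Im(h\,\rmd z_1\wedge\rmd z_2)=\iota_Z\vol$. By \eqref{eq:flux} the theorem holds with $p_0=\Phi_v^{-1}(1,0)$ and $\Lambda_t=\varphi_t^{-1}\circ\Phi_v$. \qed

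\medskip
\noindent\textit{Proof of Corollary \ref{cor:ergodic}}: With respect to the symplectic form $\frac12\Re\rmd\lambda$ on $\R^4$, the field $v_1$ is the flow of two independent oscillators on the energy level $S^3$. Katok \cite{katok73} constructed smooth perturbations of this Hamiltonian system, arbitrarily small in any given $C^k$-norm, whose flow on the energy level is ergodic. The perturbed level is a radial graph over $S^3$. The symplectic form pulls back from it to $\iota_Z\vol$, for a divergence-free field $Z$ close to $v_1$. Every measurable union of orbits of $Z$ has zero or full measure. Theorem \ref{thm:global} transfers this property to the magnetic lines at each time. In particular, almost every line meets each set in a countable basis of the topology. \qed

\section{Discussion}\label{sec:disc}

Bode \cite{bode} observed that the field lines in \cite{kedia} lie on the level sets of a function, and he doubted that this integrability extends to the fields that realise general links. Among smooth fields of the form \eqref{eq:F} both extremes occur. By Theorem \ref{thm:main}, every link has a tubular neighbourhood that is foliated, away from its core, by nested magnetic surfaces of a null field. By Corollary \ref{cor:ergodic}, there are null fields for which every measurable first integral of $\mathbf{B}$ is constant almost everywhere.

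Our functions $h$ are smooth on the closed ball, whereas those in \cite{bode,bp} are holomorphic across $S^3$. This is unavoidable, since a smooth disc map need not be conjugate to an analytic one. Approximating $h$ by polynomials gives rational null fields that retain every feature which is stable under small divergence-free perturbations, such as hyperbolic invariant sets. The proof gives no closed formula for $h$, and it controls the position of the tubes only up to isotopy.

The closeness hypothesis in Theorem \ref{thm:global} cannot simply be dropped for fields of the form \eqref{eq:F}, since their lines must be tangent to a tight contact structure. Inside a flux tube this condition imposes nothing, because stabilising the core makes the contact planes turn as often as we like. We do not know a characterisation of all the divergence-free fields on $S^3$ that arise from null solutions.

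\end{document}
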